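\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbN{\mathbb N}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cloo{\cL_\infty}
\newcommand\cuoo{\cU_\infty}
\newcommand\cuq{\overline{\cU}}
\newcommand\cuxq{\overline{\cU^*}}
\newcommand\tind{t_{\mathrm{ind}}}
\newcommand\rest[1]{|_{[#1]}}
\newcommand\ett[1]{\boldsymbol1[#1]}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm d}{=}}

\begin{document}

\title[Exchangeable graphs and graph limits: a short proof]
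{Exchangeable random graphs and graph limits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Janson showed that the distributions of exchangeable infinite
random graphs are in bijection with the probability measures on the space of
graph limits. We deduce this from one inequality for finite graphs, proved by
swapping two samples. No compactness argument, moment problem, martingale or
regularity lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

One of the oldest proofs of de Finetti's theorem is little more than a second
moment computation. The purpose of this note is to give a proof of the same
kind for graphs. We begin with sequences (Section~\ref{SS:seq}), turn to the
theorem for graphs and its known proofs (Section~\ref{SS:graphs}), and then
describe our argument and its sources (Section~\ref{SS:over}).

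\subsection{Exchangeable sequences}\label{SS:seq}

Suppose that $X_1,X_2,\dots$ take values in $\{0,1\}$ and that permuting them
does not change their joint distribution. Their averages $\bar X_n$ satisfy
\[
 \E(\bar X_n-\bar X_m)^2=\Bigl(\frac1n-\frac1m\Bigr)\P(X_1=1,\ X_2=0),
 \qquad n\le m.
\]
Thus they form a Cauchy sequence, and the limit is the random success
probability in de Finetti's representation; see \cite{dF}. The representation
was extended to arrays, and hence to random graphs, by Aldous \cite{Aldous} and
Hoover \cite{Hoover}.

\subsection{Graph limits and exchangeable graphs}\label{SS:graphs}

For a graph, the part of the average is played by the list of its subgraph
densities. The limits of these lists, as the number of vertices grows, are the
\emph{graph limits} of Lov\'asz and Szegedy \cite{LSz} and Borgs, Chayes,
Lov\'asz, S\'os and Vesztergombi \cite{BCLSV}. Diaconis and Janson
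\cite[Theorem 5.3]{DJ} proved that an exchangeable random graph $H$ on $\bbN$
is, in distribution, the same thing as a random graph limit $\Gamma$, and that
the finite restrictions of $H$ converge to $\Gamma$.

Several proofs are known. The original one obtains $\Gamma$ from the theory of
weak convergence on a compact space and the multivariate method of moments.
Lauritzen, Rinaldo and Sadeghi \cite{LRS} combine these weak convergence
arguments with a finite de Finetti theorem. One may instead construct $\Gamma$
by reverse martingale convergence \cite[Remark 5.1]{DJ}, see also
\cite{JLMSS}; uniqueness then needs a separate argument. Lauritzen \cite{Lau}
uses harmonic analysis on the semigroup of graphs, and Austin \cite{Austin}
approaches the subject through the Aldous--Hoover theory. Finally, Lov\'asz and
Szegedy \cite[Theorem 3.2]{LSz2} show that the restrictions of $H$ form a Cauchy
sequence in the cut distance. For this they invoke a sampling theorem from
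\cite{BCLSV}, which rests on the weak regularity lemma.

\subsection{Overview}\label{SS:over}

We use a metric $d$ that simply compares subgraph densities, and prove that an
exchangeable random graph $G$ on $\{1,\dots,m\}$ and its restriction to the
first $n$ vertices satisfy
\[
 \E d(G\rest n,G)\le n^{-1/2}.
\]
The reason is that swapping two disjoint samples of vertices reverses a sign.
The inequality is then used twice. For $G=H\rest m$, it says that the
restrictions of $H$ form a Cauchy sequence, which gives the existence of
$\Gamma$. For a randomly labelled graph $G$ approaching a graph limit, it says
that this limit is recovered from its samples, which gives uniqueness and
convergence.

The closest earlier proof is the one in \cite{LSz2}, and our existence step
follows its plan, which for sequences is de Finetti's. The inequality is a
relative of the variance bound for $W$-random graphs in \cite[Lemma 2.4]{LSz},
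and sign-reversing swaps are familiar from symmetrization arguments. The
uniqueness step is modelled on Bernstein's proof of the Weierstrass
approximation theorem. Metrics defined by sampling are studied in general by
Levin and Chandrasekaran \cite{LC}. Our contribution is to show that this one
elementary estimate proves the entire correspondence. Beyond elementary
properties of expectations and of convergence in distribution, we need only
Kolmogorov's extension theorem for a sequence of finite sets. No result about
graph limits or exchangeability is assumed.

Section~\ref{S:def} fixes the notation. The complete proof consists of
Lemma~\ref{L:swap} and the three steps following Theorem~\ref{T:main}. The rest
of Section~\ref{S:exch} derives the accompanying results of \cite{DJ} on almost
sure convergence and extreme points. In Section~\ref{S:conv} the convergence
criteria that precede the theorem in \cite{DJ} are obtained as consequences of
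it.

\section{Definitions and notation}\label{S:def}

Our notation follows \cite{DJ}. Graphs are simple, and finite unless we say
otherwise; $v(G)$ is the number of vertices of $G$. Write $\cL_n$ for the set of
graphs on $[n]:=\{1,\dots,n\}$, $\cL$ for $\bigcup_{n\ge1}\cL_n$, and $\cU$ for
the set of isomorphism classes in $\cL$. The set $\cloo$ of graphs on $\bbN$
carries the product topology. The subgraph of $G$ induced by $A$ is $G|_A$.

If $a=(a_1,\dots,a_k)$ is a sequence of distinct vertices of $G$, then
$G(a)\in\cL_k$ has an edge $ij$ exactly when $a_ia_j$ is an edge of $G$. A
\emph{$k$-sample} from a finite set is a uniformly random sequence of $k$
distinct elements. For $F\in\cL_k$, the \emph{induced density} of $F$ in $G$ is
\[
 \tind(F,G):=\P\bigl(G(a)=F\bigr),\qquad
 a\text{ a $k$-sample from the vertices of $G$},
\]
with $\tind(F,G):=0$ if $k>v(G)$.

We identify $G\in\cU$ with the point $(\tind(F,G))_{F\in\cL}$ of $[0,1]^{\cL}$.
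Nothing is lost, since the largest graphs $F$ with $\tind(F,G)>0$ are the
labellings of $G$. Fix weights $w_F>0$ with $\sum_{F\in\cL}w_F\,v(F)\le1/3$, and
put
\[
 d(x,y):=\sum_{F\in\cL}w_F\,|x_F-y_F|,\qquad x,y\in[0,1]^{\cL}.
\]
This is a complete separable metric for coordinatewise convergence. When $d$ is
applied to a labelled graph, the labels are ignored.

Let $\cuq$ be the closure of $\cU$. The elements of $\cuoo:=\cuq\setminus\cU$
are the \emph{proper graph limits}. For $\Gamma\in\cuoo$ we write
$\tind(F,\Gamma)$ for the coordinates and set $v(\Gamma):=\infty$. There are
finitely many graphs of each order, and
$\sum_{F\in\cL_k}\tind(F,G)=\ett{v(G)\ge k}$. Hence $\cuoo$ consists exactly of
the limits of convergent sequences of graphs whose orders tend to infinity.

\begin{remark}\label{R:hom}
This is one of the equivalent definitions of $\cuq$ and $\cuoo$ offered in
\cite[Section 2]{DJ}. Here is the translation to the homomorphism density
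$t(F,G)$, the probability that a uniformly random map from the vertices of
$F\in\cL_k$ to those of $G$ sends edges to edges. The map fails to be injective
with probability at most $k^2/v(G)$. So if $G_m\to\Gamma\in\cuoo$, then
$t(F,G_m)$ tends to
\begin{equation}\label{hom}
 t(F,\Gamma):=\sum_{F'\in\cL_k,\ F'\supseteq F}\tind(F',\Gamma).
\end{equation}
These finite linear relations can be inverted by inclusion--exclusion. Thus,
when $v(G_m)\to\infty$, convergence in $d$ is the same as convergence of every
$t(F,G_m)$, and $\Gamma\mapsto t(\cdot,\Gamma)$ is a homeomorphism of $\cuoo$
onto its image. The image is the whole closure $\cuxq$ of
$\{t(\cdot,G):G\in\cU\}$, because replacing each vertex of $G$ by $r$
non-adjacent copies increases the order and preserves $t(\cdot,G)$.
\end{remark}

\begin{definition}
A random graph on $[m]$ or on $\bbN$ is \emph{exchangeable} if no permutation of
the vertex set changes its distribution.
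\end{definition}

A permutation of $\bbN$ agrees on $[k]$ with a permutation of some $[n]$, so a
random $H\in\cloo$ is exchangeable if and only if every $H\rest n$ is. In that
case $H(a)\eqd H\rest k$ for every sequence $a$ of $k$ distinct vertices, and
averaging over $a$ gives
\begin{equation}\label{mean}
 \E\tind(F,H\rest n)=\P(H\rest k=F),\qquad F\in\cL_k,\ n\ge k.
\end{equation}

\section{Sampling from a graph}\label{S:swap}

\begin{lemma}\label{L:swap}
If $G$ is an exchangeable random graph on $[m]$ and $n\le m$, then
\begin{equation}\label{swap}
 \E d(G\rest n,G)\le n^{-1/2}.
\end{equation}
Consequently, for every non-random $\Gamma\in\cuq$ with $v(\Gamma)\ge n$,
\begin{equation}\label{bern}
 \sum_{J\in\cL_n}\tind(J,\Gamma)\,d(J,\Gamma)\le n^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $F\in\cL_k$ and let $D:=\tind(F,G\rest n)-\tind(F,G)$. By the choice of the
weights, \eqref{swap} follows if $\E|D|\le3k/\sqrt n$. This is trivial for
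$k>n$, so let $k\le n$. Take $k$-samples $a,a'$ from $[n]$ and $b,b'$ from
$[m]$, independent of each other and of $G$, and write $I_a:=\ett{G(a)=F}$.
Given $G$, the variables $I_a-I_b$ and $I_{a'}-I_{b'}$ are independent with mean
$D$. Hence
\[
 \E D^2=\E\bigl[(I_a-I_b)(I_{a'}-I_{b'})\bigr].
\]
Now condition on the four samples instead. If they are pairwise disjoint, swap
the vertices $a_i$ and $b_i$ of $G$ for each $i\le k$. This preserves the
distribution of $G$, negates the first factor and leaves the second alone, so
the conditional expectation is $0$. In any case it is at most $1$. There are
$6k^2$ pairs of entries belonging to different samples, and each pair coincides
with probability at most $1/n$. Thus $\E D^2\le6k^2/n$, and the Cauchy--Schwarz
inequality gives \eqref{swap}.

For a finite graph $\Gamma$, \eqref{bern} is \eqref{swap} with $G$ a uniformly
random labelling of $\Gamma$. The left side of \eqref{bern} is continuous in
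$\Gamma$, so the bound extends to $\cuoo$.
\end{proof}

\section{The correspondence}\label{S:exch}

\begin{theorem}[Diaconis--Janson]\label{T:main}
The relation
\begin{equation}\label{corr}
 \E\tind(F,\Gamma)=\P(H\rest k=F),\qquad k\ge1,\ F\in\cL_k,
\end{equation}
defines a bijection between the distributions of random elements $\Gamma$ of
$\cuoo\cong\cuxq$ and the distributions of exchangeable random graphs
$H\in\cloo$. It is equivalent to
\begin{equation}\label{corr2}
 \E t(F,\Gamma)=\P(H\supset F),\qquad F\in\cL,
\end{equation}
and it implies that $H\rest n\dto\Gamma$ in $\cuq$ as $n\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: from $H$ to $\Gamma$.} By \eqref{swap},
\[
 \E\sum_{j=1}^\infty d\bigl(H\rest{j^3},H\rest{(j+1)^3}\bigr)
 \le\sum_{j=1}^\infty j^{-3/2}<\infty.
\]
So $(H\rest{j^3})_{j\ge1}$ is a.s.\ a Cauchy sequence, and it has a limit
$\Gamma\in\cuoo$. Taking $n=j^3\to\infty$ in \eqref{mean} gives \eqref{corr}, by
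bounded convergence.

\emph{Step 2: from $\Gamma$ to $H$.} For a graph $G$, the numbers $\tind(F,G)$,
$F\in\cL_k$, form a permutation invariant distribution on $\cL_k$ for each
$k\le v(G)$, and these distributions are consistent under restriction. These
properties survive limits and expectations, so the numbers $\E\tind(F,\Gamma)$
have them for all $k$. By Kolmogorov's extension theorem there is a random
$H\in\cloo$ satisfying \eqref{corr}. It is exchangeable, and \eqref{corr}
determines its distribution.

\emph{Step 3: convergence and uniqueness.} Let $\Gamma$ and $H$ be any pair
satisfying \eqref{corr}. Given $\Gamma$, draw $J_n\in\cL_n$ from the
distribution $\tind(\cdot,\Gamma)$. Then $J_n\eqd H\rest n$ by \eqref{corr},
while $\E d(J_n,\Gamma)\le n^{-1/2}$ by \eqref{bern}. Hence
$H\rest n\dto\Gamma$. In particular, the distribution of $H$ determines that of
$\Gamma$.

Finally, by \eqref{hom}, summing \eqref{corr} over the supergraphs of $F$ in
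$\cL_k$ gives \eqref{corr2}, and inclusion--exclusion reverses this.
\end{proof}

This completes the proof of the main theorem. Its complements in \cite{DJ} need
only one more observation: if $G'$ is an induced subgraph of $G$, then
\begin{equation}\label{delete}
 d(G',G)\le1-v(G')/v(G).
\end{equation}
Indeed, a $k$-sample from $G$ contains a vertex outside $G'$ with probability at
most $k(1-v(G')/v(G))$, and otherwise it is a $k$-sample from $G'$. The same
quantity therefore bounds $|\tind(F,G')-\tind(F,G)|$ for $F\in\cL_k$. (If
$k>v(G)$, both densities vanish.)

\begin{corollary}\label{C:as}
If $H\in\cloo$ is exchangeable, then $H\rest n$ converges a.s.\ to a random
$\Gamma_H\in\cuoo$ that satisfies \eqref{corr}. Moreover,
$\E d(H\rest n,\Gamma_H)\le n^{-1/2}$.
\end{corollary}

\begin{proof}
Let $\Gamma_H$ be the limit found in Step 1. If $j^3\le n<(j+1)^3$, then
$d(H\rest{j^3},H\rest n)\le1-j^3/(j+1)^3\to0$ by \eqref{delete}, so the full
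sequence converges. For the rate, let $m\to\infty$ in \eqref{swap} with
$G=H\rest m$.
\end{proof}

\begin{corollary}\label{C:ext}
The relation $t(F,\Gamma)=\P(H\supset F)$, $F\in\cL$, defines a bijection
between the points $\Gamma\in\cuoo$ and the extreme points of the convex set of
exchangeable distributions on $\cloo$. When it holds, $H\rest n\to\Gamma$ a.s.
\end{corollary}

\begin{proof}
The bijection of Theorem~\ref{T:main} is affine, and a distribution on $\cuoo$
is extreme exactly when it is a point mass. In that case $\Gamma_H=\Gamma$ a.s.
\end{proof}

We can now recover the description of the extreme points in
\cite[Theorem 5.5]{DJ}. The first three implications below are essentially as
there; the last one no longer requires a martingale.

\begin{theorem}\label{T:ext}
For an exchangeable random graph $H\in\cloo$, the following are equivalent.
\begin{enumerate}
\item The distribution of $H$ is extreme among exchangeable distributions.
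\item $\P(H\supset F_1\cup F_2)=\P(H\supset F_1)\P(H\supset F_2)$ whenever $F_1$
and $F_2$ are finite graphs on disjoint subsets of $\bbN$.
\item For each $k$, $H\rest k$ is independent of $H|_{[k+1,\infty)}$.
\item Every event in $\bigcap_{r\ge1}\sigma(H|_{[r,\infty)})$ has probability
$0$ or $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). By Corollary~\ref{C:ext} and exchangeability, there is a
fixed $\Gamma$ with $\P(H\supset F)=t(F,\Gamma)$ for every finite graph $F$ on a
subset of $\bbN$. The identity $t(F_1\cup F_2,G)=t(F_1,G)\,t(F_2,G)$ is
immediate for finite $G$, and passes to the limit $\Gamma$.

(ii)$\implies$(iii). The events $\{H\supset F\}$, with $F$ a finite graph on a
subset of $A$, are closed under intersection and generate $\sigma(H|_A)$. Use
this for $A=[k]$ and for its complement.

(iii)$\implies$(iv). An event as in (iv) is independent of every $H\rest k$,
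hence of $H$, hence of itself.

(iv)$\implies$(i). By \eqref{delete}, deleting the first $r-1$ vertices affects
neither the existence nor the value of $\lim_n H\rest n$. So each coordinate of
$\Gamma_H$ is a.s.\ constant by (iv), and Corollary~\ref{C:ext} applies.
\end{proof}

\section{Sequences of random graphs}\label{S:conv}

In \cite{DJ}, Theorem~\ref{T:main} is deduced from criteria for convergence in
distribution (Theorems 3.1 and 4.1 there). The order can now be reversed. For a
finite graph $G$, let $\widehat G\in\cloo$ be a uniformly random labelling of
$G$ by $[v(G)]$, padded with isolated vertices.

\begin{theorem}\label{T:conv}
Let $G_1,G_2,\dots$ be random elements of $\cU$ with $v(G_m)\to\infty$ in
probability. The following are equivalent.
\begin{enumerate}
\item $G_m$ converges in distribution in $\cuq$, to $\Gamma$ say.
\item $\E\tind(F,G_m)$ converges for each $F\in\cL$.
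\item $\widehat G_m$ converges in distribution in $\cloo$, to $H$ say.
\end{enumerate}
In this case $\Gamma\in\cuoo$ a.s., $H$ is exchangeable, and \eqref{corr} holds.
\end{theorem}

\begin{proof}
(i)$\implies$(ii). The function $\tind(F,\cdot)$ is bounded and continuous.

(ii)$\iff$(iii). For $F\in\cL_k$, the numbers $\E\tind(F,G_m)$ and
$\P(\widehat G_m\rest k=F)$ differ by at most $\P(v(G_m)<k)\to0$. Convergence of
all the latter numbers is equivalent to (iii). Their limits $\P(H\rest k=F)$ do
not depend on the labelling of $F$, so $H$ is exchangeable.

(iii)$\implies$(i). Let $\Gamma$ correspond to $H$ in Theorem~\ref{T:main}, so
that $\E\tind(F,G_m)\to\E\tind(F,\Gamma)$ for every $F$. Let $f:\cuq\to[-1,1]$
have Lipschitz constant at most $1$, and put
$f_n(x):=\sum_{J\in\cL_n}\tind(J,x)f(J)$. Then $\E f_n(G_m)\to\E f_n(\Gamma)$
for each $n$, and \eqref{bern} gives
\[
 |f_n(x)-f(x)|\le n^{-1/2}+\ett{v(x)<n},\qquad x\in\cuq.
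\]
Hence $\limsup_m|\E f(G_m)-\E f(\Gamma)|\le2n^{-1/2}$ for every $n$. Since
bounded Lipschitz functions suffice to test convergence in distribution,
$G_m\dto\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous, Representations for partially exchangeable arrays of random
variables. \emph{J. Multivariate Anal.} \textbf{11} (1981), 581--598.

\bibitem{Austin}
T. Austin, On exchangeable random variables and the statistics of large graphs
and hypergraphs. \emph{Probab. Surv.} \textbf{5} (2008), 80--145.

\bibitem{BCLSV}
C. Borgs, J.~T. Chayes, L. Lov\'asz, V.~T. S\'os and K. Vesztergombi, Convergent
sequences of dense graphs I: Subgraph frequencies, metric properties and
testing. \emph{Adv. Math.} \textbf{219} (2008), 1801--1851.

\bibitem{dF}
B. de Finetti, La pr\'evision: ses lois logiques, ses sources subjectives.
\emph{Ann. Inst. H. Poincar\'e} \textbf{7} (1937), 1--68.

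\bibitem{DJ}
P. Diaconis and S. Janson, Graph limits and exchangeable random graphs.
\emph{Rend. Mat. Appl.} (7) \textbf{28} (2008), 33--61. Numbering as in
arXiv:0712.2749.

\bibitem{Hoover}
D.~N. Hoover, Relations on probability spaces and arrays of random variables.
Preprint, Institute for Advanced Study, Princeton, 1979.

\bibitem{JLMSS}
S. Janson, T.~Y.~Y. Lo, C. McDiarmid, A. Skeja and F. Skerman, Graphon
colourings and limits of graph partitions. arXiv:2610.38599.

\bibitem{Lau}
S. Lauritzen, Harmonic analysis of symmetric random graphs. arXiv:1908.06456.

\bibitem{LRS}
S.~L. Lauritzen, A. Rinaldo and K. Sadeghi, On exchangeability in network
models. arXiv:1709.03885.

\bibitem{LC}
E. Levin and V. Chandrasekaran, Any-dimensional learning by sampling.
arXiv:2607.07680.

\bibitem{LSz}
L. Lov\'asz and B. Szegedy, Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B} \textbf{96} (2006), 933--957. Numbering as in
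arXiv:math/0408173.

\bibitem{LSz2}
L. Lov\'asz and B. Szegedy, Random graphons and a weak Positivstellensatz for
graphs. \emph{J. Graph Theory} \textbf{70} (2012), 214--225. Numbering as in
arXiv:0902.1327.

\end{thebibliography}

\end{document}
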